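\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{{\mathrm{rad}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Q}{\mathcal{Q}_u}

\begin{document}

\title[Morse index of radial solutions]{A direct proof of the Morse index bound for radial solutions to H\'enon type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the lower bound of Amadori and Gladiali for the Morse index of radial solutions to
\[
-\Delta u=|x|^\alpha f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is a ball or an annulus, $N\ge2$ and $\alpha\ge0$. The hypotheses are the original ones. The theory of singular eigenvalues is replaced by one integration by parts, which evaluates the quadratic form on explicit test functions. For $f(u)=|u|^{p-1}u$ we also give a short proof that the radial Morse index is the number of nodal zones and that the solution is radially nondegenerate.
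\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Morse index of radial solutions to
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha f(u)\qquad&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded radially symmetric domain $\Omega\subset\R^N$, with $N\ge2$ and $\alpha\ge0$. To a weak solution $u\in H^1_0(\Omega)$ we attach the operator and the quadratic form
\[
L_u\psi=-\Delta\psi-|x|^\alpha f'(u)\psi,\qquad
\Q(\psi)=\int_\Omega\big(|\nabla\psi|^2-|x|^\alpha f'(u)\psi^2\big)\,dx .
\]
As in \cite{AG2}, the standing hypotheses are
\begin{itemize}
\item[\bf H.1] $f\in W^{1,1}_\loc(\R)$,
\item[\bf H.2] $f'(u)\in L^\infty(\Omega)$,
\end{itemize}
and part of the result requires
\begin{itemize}
\item[\bf H.3] $f'(s)>f(s)/s$ for $s\neq0$.
\end{itemize}
The Morse index $m(u)$ is the largest dimension of a subspace of $H^1_0(\Omega)$ on which $\Q$ is negative definite. It equals the number of negative Dirichlet eigenvalues of $L_u$, counted with multiplicity. Restricting to radial functions defines the radial Morse index $m_\rad(u)$. The nodal zones of $u$ are the connected components of $\{u\ne0\}$.

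\medskip

The first estimates were obtained for $\alpha=0$, where the derivatives $\partial u/\partial x_i$ solve the linearized equation. Aftalion and Pacella \cite{AP} showed that $m(u)\ge N+1$ for every sign-changing radial solution. For solutions with $m$ nodal zones, Bartsch and Degiovanni \cite{BD} obtained $m(u)\ge(m-1)(N+1)$ in a variational setting, and De Marchis, Ianni and Pacella \cite{DIP} obtained $m(u)\ge m_\rad(u)+(m-1)N$ for $f\in C^1$. Moreira dos Santos and Pacella \cite{MP} treated $\alpha>0$ in the plane, by a change of variables that removes the weight.

The bound for all $N$ and $\alpha$ is due to Amadori and Gladiali. In its statement, $[\,\cdot\,]$ is the integer part and $N_j$ is the dimension of the space of spherical harmonics of degree $j$. Thus $N_0=1$, and $N_j=\frac{(N+2j-2)(N+j-3)!}{(N-2)!\,j!}$ for $j\ge1$.

\begin{theorem}[{\cite[Theorem 1.1]{AG2}}]\label{main}
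Let $\alpha\ge0$, and let $u$ be a radial weak solution to \eqref{P} with $m$ nodal zones. Under H.1 and H.2,
\begin{align}
m_\rad(u)&\ge m-1,\label{rad}\\
m(u)&\ge m_\rad(u)+(m-1)\sum_{j=1}^{[\frac{2+\alpha}2]}N_j .\label{full}
\end{align}
If H.3 holds as well, then
\begin{equation}\label{rad3}
m_\rad(u)\ge m .
\end{equation}
Consequently $m(u)\ge(m-1)\sum_{j=0}^{[\frac{2+\alpha}2]}N_j$ in general, and $m(u)\ge m+(m-1)\sum_{j=1}^{[\frac{2+\alpha}2]}N_j$ under H.3.
\end{theorem}

In particular the Morse index of nodal radial solutions diverges as $\alpha\to\infty$; see also \cite{LWZ}.

The proof in \cite{AG2} passes to the variable $t=r^{(2+\alpha)/2}$ and estimates, by Sturm comparison, the eigenvalues of a singular problem in a possibly fractional dimension. It rests on the companion paper \cite{AG1}, which constructs these eigenvalues despite a lack of compactness, studies the eigenfunctions near the origin, counts their zeros, and derives a formula for the Morse index. The refinement for $N=2$ by da Silva and Moreira dos Santos \cite{SM} also goes through singular eigenvalues.

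Our purpose is to prove Theorem \ref{main} without any of these steps. The spherical harmonics of degree $j$ have eigenvalue $\lambda_j=j(j+N-2)$. The function $\zeta=r^{-\alpha/2}u'$ solves the radial equation that belongs to the degree $\beta=\frac{2+\alpha}2$, whether or not $\beta$ is an integer. So we cut $\zeta$ at its zeros and multiply the pieces by harmonics of degree $j\le\beta$. On these products $\Q$ has the sign of $\lambda_j-\lambda_\beta$, and the theorem follows by counting dimensions. The borderline case $j=\beta$ takes a few more lines. Balls and annuli are treated together.

The ingredients have earlier sources. Up to a constant, $\zeta$ is the derivative of $u$ with respect to $t$, which is the comparison function of \cite[Proposition 3.3]{AG2}. Cutting a derivative of $u$ at its zeros is the idea of \cite{AP,DIP}, and is used in \cite{AG2} as well. An integral identity for radial test functions $u'v$, with $v$ arbitrary, appears in the study of stable solutions \cite[Lemma 2.3]{MV}. Our treatment of $j=\beta$ follows Courant's proof of his nodal domain theorem \cite[Ch.~VI]{CH}. The contribution here is to use $\zeta$ directly in nonradial test functions for $\Q$, which makes the singular problem unnecessary. Of course this does not recover the exact index formula of \cite{AG1}.

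\medskip

In the last section, which plays no part in the proof of Theorem \ref{main}, we turn to the H\'enon nonlinearity and reprove the second theorem of \cite{AG2}. For $\alpha=0$ it goes back to \cite{HRS}.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{AG2}}]\label{power}
Let $\alpha\ge0$, $p>1$ and $f(u)=|u|^{p-1}u$. If $u$ is a radial weak solution to \eqref{P} with $m\ge1$ nodal zones and H.2 holds, then $m_\rad(u)=m$ and $L_u$ has no nontrivial radial function in its kernel.
\end{theorem}

Here H.2 is automatic in the range of exponents treated in \cite{AG2}; see Remark \ref{bounded}.

\section{Preliminaries}

We use polar coordinates $x=r\theta$, $\theta\in S^{N-1}$, and write $u=u(r)$. The domain is the annulus $\{a<r<b\}$ with $a>0$, or the ball $\{r<b\}$, in which case we put $a=0$. (A punctured ball has the same space $H^1_0$ as the ball and needs no separate treatment.) We set
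\[
V=r^\alpha f'(u)\in L^\infty(\Omega),\qquad \lambda_\tau=\tau(\tau+N-2)\quad\text{for real }\tau\ge0,
\]
and note that $\lambda_\tau$ is increasing in $\tau$. Besides uniqueness for the Cauchy problem for ODEs, we need three textbook facts.

\begin{itemize}
\item[(F1)] If $c,g\in L^\infty(\Omega)$ and $v\in H^1_0(\Omega)$ is a weak solution to $-\Delta v=cv+g$, then $v\in C^1(\overline\Omega)$ \cite[Theorems 8.15 and 8.34]{GT}.
\item[(F2)] $L^2(\Omega)$ has an orthonormal basis of Dirichlet eigenfunctions of $L_u$, with eigenvalues tending to $+\infty$. Hence, if $\psi\in H^1_0(\Omega)$ is $L^2$-orthogonal to the eigenfunctions with negative eigenvalue, then $\Q(\psi)\ge0$, with equality only if $L_u\psi=0$.
\item[(F3)] Spherical harmonics of degree $j$ satisfy $-\Delta_{S^{N-1}}Y=\lambda_jY$. Those of different degrees are orthogonal; in particular they have mean zero if $j\ge1$.
\end{itemize}

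Since $f$ is only assumed to satisfy H.1, we must justify differentiating the equation.

\begin{lemma}\label{reg}
Let $u$ be a radial weak solution to \eqref{P}, under H.1 and H.2. Then $u\in C^1[a,b]\cap C^2(a,b)$,
\begin{equation}\label{ode}
(r^{N-1}u')'=-r^{N-1+\alpha}f(u)\quad\text{in }(a,b),
\end{equation}
and $|u'|\le Cr^{1+\alpha}$. Moreover $f(u)$ is Lipschitz and $(f(u))'=f'(u)u'$ a.e.
\end{lemma}

\begin{proof}
Let $K=\|f'(u)\|_\infty$. A radial $H^1$ function is locally absolutely continuous on $(a,b]$, so $u$ maps null sets to null sets. Therefore $|f'|\le K$ a.e.\ on the interval $u((a,b])$, which contains $0$, and by H.1 $f$ is $K$-Lipschitz on this interval. Thus $f(u)=cu+f(0)$ with $|c|\le K$, and (F1) gives $u\in C^1(\overline\Omega)$. It follows that $f(u)$ is Lipschitz and that \eqref{ode} holds classically. The bound on $u'$ is trivial in the annulus, and in the ball it follows by integrating \eqref{ode} from $0$.

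Where $u'=0$, both sides of the chain rule vanish, because $f$ is Lipschitz on the range of $u$. Near any other point $u$ is a $C^1$ diffeomorphism, so $f$ is differentiable at $u(r)$ for a.e.\ $r$ and the usual chain rule applies.
\end{proof}

\section{The Morse index estimate}

Throughout this section $u$ is as in Theorem \ref{main}, with $m\ge1$, and
\[
\beta=\frac{2+\alpha}2,\qquad \zeta=r^{1-\beta}u' .
\]

\begin{lemma}\label{key}
The functions $\zeta/r$ and $\zeta'$ are bounded, $\zeta'$ is locally Lipschitz in $(a,b)$, and
\begin{equation}\label{zeta}
\zeta''+\frac{N-1}r\,\zeta'-\frac{\lambda_\beta}{r^2}\,\zeta=-V\zeta\qquad\text{a.e.\ in }(a,b).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $u'=r^{\beta-1}\zeta$ in \eqref{ode} gives
\begin{equation}\label{first}
\zeta'+\frac{N-2+\beta}r\,\zeta=-r^{\beta-1}f(u).
\end{equation}
By Lemma \ref{reg} we have $|\zeta|\le Cr^\beta$. Since $\beta\ge1$, this and \eqref{first} give the stated regularity. Now apply $\frac d{dr}-\frac{\beta-1}r$ to \eqref{first}. The left side becomes the left side of \eqref{zeta}, and the right side becomes $-r^{\beta-1}f'(u)u'=-V\zeta$.
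\end{proof}

Next we build the test functions. The nodal zones correspond to subintervals $I_1,\dots,I_m$ of $(a,b)$, listed in increasing order, and $u$ vanishes at their endpoints, except possibly at $r=0$. For each $k$ choose, by Rolle's theorem, a point $s_k\in I_k$ with $u'(s_k)=0$, except that in the ball we take $s_1=0$. Then
\[
a\le s_1<\dots<s_m<b,\qquad \zeta(s_k)=0 .
\]
For $k=1,\dots,m-1$, let $\zeta_k$ be equal to $\zeta$ on $[s_k,s_{k+1}]$ and to $0$ elsewhere. We have $\zeta_k\not\equiv0$, because $u$ vanishes somewhere in $[s_k,s_{k+1}]$ but not at $s_{k+1}$.

If $Y$ is smooth on $S^{N-1}$, then $\zeta_k(r)Y(\theta)$ is Lipschitz by Lemma \ref{key} and vanishes on $\partial\Omega$, so it belongs to $H^1_0(\Omega)$. Multiplying \eqref{zeta} by $r^{N-1}\zeta$ and integrating by parts on $(s_k,s_{k+1})$, we get
\[
\int_a^b\big(|\zeta_k'|^2-V\zeta_k^2\big)r^{N-1}dr=-\lambda_\beta c_k,
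\qquad\text{where } c_k=\int_a^b\zeta_k^2\,r^{N-3}dr>0 .
\]
Since $|\nabla\psi|^2=|\partial_r\psi|^2+r^{-2}|\nabla_\theta\psi|^2$ and the supports of the $\zeta_k$ do not overlap, it follows that for any smooth $Y_1,\dots,Y_{m-1}$
\begin{equation}\label{identity}
\Q\Big(\sum_{k=1}^{m-1}\zeta_kY_k\Big)
=\sum_{k=1}^{m-1}c_k\int_{S^{N-1}}\big(|\nabla_\theta Y_k|^2-\lambda_\beta Y_k^2\big)\,d\theta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Taking constant $Y_k$ in \eqref{identity} shows that $\Q$ is negative definite on the span of $\zeta_1,\dots,\zeta_{m-1}$. This is \eqref{rad}.

Under H.3, let $u_k$ be equal to $u$ on the $k$-th nodal zone and to $0$ elsewhere. Testing \eqref{P} with $u_k$ gives
\[
\Q(u_k)=\int_{\{u_k\ne0\}}|x|^\alpha\Big(\frac{f(u)}u-f'(u)\Big)u^2\,dx<0 .
\]
The supports of $u_1,\dots,u_m$ do not overlap, so \eqref{rad3} follows.

To prove \eqref{full}, fix a space $X$ of radial functions, of dimension $m_\rad(u)$, on which $\Q$ is negative definite. Let $\mathcal Y$ be the span of the spherical harmonics of degrees $1,\dots,[\beta]$, and let $W$ consist of the functions
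\[
\psi=\psi_0+\sum_{k=1}^{m-1}\zeta_kY_k,\qquad \psi_0\in X,\quad Y_k\in\mathcal Y .
\]
The dimension of $W$ is the right side of \eqref{full}. Each $Y_k$ has mean zero, so $\Q(\psi)$ contains no cross terms between $\psi_0$ and the sum. Since $\lambda_j\le\lambda_\beta$ for $j\le\beta$, \eqref{identity} and (F3) give
\begin{equation}\label{nonpos}
\Q(\psi)\le\Q(\psi_0)\le0\qquad\text{for all }\psi\in W .
\end{equation}
If $\beta$ is not an integer, then $\lambda_j<\lambda_\beta$, so $\Q$ is negative definite on $W$ and we are done.

In any case, suppose that $\dim W>m(u)$. Then some $\psi\in W\setminus\{0\}$ is orthogonal to all the eigenfunctions with negative eigenvalue. By (F2) and \eqref{nonpos} we have $\psi_0=0$ and $L_u\psi=0$, so $\psi\in C^1(\overline\Omega)$ by (F1). Let $k$ be the largest index with $Y_k\ne0$. Then $\psi=\zeta Y_k$ for $s_k<r<s_{k+1}$, while $\psi=0$ for $s_{k+1}<r<b$. Continuity of $\partial_r\psi$ forces $\zeta'(s_{k+1})=0$. As $\zeta(s_{k+1})=0$ too, uniqueness for the linear equation \eqref{zeta} gives $\zeta\equiv0$, a contradiction.
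\end{proof}

\begin{remark}
Let $\mathcal G$ be a subgroup of $O(N)$. The same proof works among $\mathcal G$-invariant functions, if $\mathcal Y$ is replaced by its $\mathcal G$-invariant part. It gives \eqref{full} for the $\mathcal G$-invariant Morse index, with $N_j$ replaced by the dimension of the space of $\mathcal G$-invariant harmonics of degree $j$. This recovers the estimate in symmetric spaces of \cite[Section 3]{AG2}.
\end{remark}

\section{The power nonlinearity}

Let $f$ and $u$ be as in Theorem \ref{power}. As in \cite{AG2} we use the generator of the scaling, which in the variable $r$ is
\[
z=ru'+\kappa u,\qquad \kappa=\frac{2+\alpha}{p-1}.
\]
In \cite{AG2} its zeros are counted by means of the Nehari construction of $u$ and a uniqueness theorem. We count them with the classical Emden--Fowler substitution.

\begin{lemma}\label{zeros}
The function $z\in C^1[a,b]$ solves $(r^{N-1}z')'+r^{N-1}Vz=0$. It has exactly $m$ zeros in $[a,b]$, all simple and interior.
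\end{lemma}

\begin{proof}
By \eqref{ode}, $z'=(\kappa+2-N)u'-r^{1+\alpha}f(u)$, which is continuous on $[a,b]$. The functions $\mu^\kappa u(\mu r)$ all solve \eqref{ode}, and differentiating at $\mu=1$ gives the equation for $z$.

By uniqueness, $u$ has no double zero with $r>0$. Hence $z(b)\ne0$, and $z(a)\ne0$ in the annulus. In the ball, $I_1$ starts at $0$ and \eqref{ode} shows that $|u|$ decreases on $I_1$, so $z(0)=\kappa u(0)\ne0$.

Put $y=r^\kappa u$, and let a dot denote the derivative with respect to $\log r$. Then $\dot y=r^\kappa z$ and
\[
\ddot y+A\dot y-By+|y|^{p-1}y=0,\qquad A=N-2-2\kappa,\quad B=\kappa(N-2-\kappa).
\]
The energy $E=\frac12\dot y^2-\frac B2y^2+\frac1{p+1}|y|^{p+1}$ satisfies $\dot E=-A\dot y^2$, so it is monotone. Since $y\to0$ as $r\to a$ and as $r\to b$, its limits at both ends are nonnegative. Thus $E\ge0$ everywhere.

At a point where $\dot y=0$ we have $y\ne0$, and $E\ge0$ gives $B\le\frac2{p+1}|y|^{p-1}<|y|^{p-1}$. Hence $y\ddot y=y^2(B-|y|^{p-1})<0$. So every critical point of $y$ is a nondegenerate local maximum of $|y|$. As $y$ tends to $0$ at both ends of each $I_k$, there is exactly one critical point in each $I_k$, and there are no others.
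\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
By \eqref{rad3} there are at least $m$ negative radial eigenvalues. It suffices to show that there are at most $m$ nonpositive ones. Otherwise some nontrivial combination $\psi\in C^1[a,b]$ of the corresponding eigenfunctions vanishes at the $m$ zeros of $z$, and $\Q(\psi)\le0$. Away from these zeros we have Picone's identity
\[
r^{N-1}\big(|\psi'|^2-V\psi^2\big)=r^{N-1}z^2\big|(\psi/z)'\big|^2+\big(r^{N-1}\psi^2z'/z\big)' .
\]
By Lemma \ref{zeros}, $r^{N-1}\psi^2z'/z$ tends to $0$ at $a$, at $b$ and at each zero of $z$. Integrating and using $\Q(\psi)\le0$, we find that $\psi/z$ is constant on each component of $\{z\neq0\}$. These constants agree, because $\psi\in C^1$ and the zeros of $z$ are simple. Since $\psi(b)=0\ne z(b)$, we get $\psi\equiv0$, a contradiction.
\end{proof}

\begin{remark}\label{bounded}
For the power nonlinearity, H.2 says that $u$ is bounded. This is clear in the annulus. It also holds in the ball when $(N-2)p<N+2+2\alpha$. Indeed, for $N\ge3$ the radial bound $|u|\le Cr^{-(N-2)/2}$ gives $c=|x|^\alpha|u|^{p-1}\in L^{N/2}$. By the Brezis--Kato theorem \cite{BK}, an $H^1_0$ solution to $-\Delta u=cu$ with $c\in L^{N/2}$ lies in $L^q$ for every finite $q$. For $N=2$ the same conclusion is Sobolev's embedding. So $\Delta u\in L^q$ for every finite $q$, and $u$ is bounded.
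\end{remark}

\end{document}
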